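# On the Price of Multiuser Gain: Per-Cell Capacity of Gaussian Cellular Networks with Many Cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Outside an outage set, the sum capacity of two interfering Gaussian multiple access channels is within a constant gap of its degrees-of-freedom approximation. We determine what remains of this result when there are many cells. Consider Wyner's linear array with $K\ge2$ users per cell, independent time-invariant gains, full channel knowledge and no cooperation. We show that its sum capacity per cell is
$$\frac{K}{K+1}\cdot\frac12\log P-\frac{\log P}{(\log\log P)^{1+o(1)}},$$
both in the uplink and in the downlink. The multiuser gain therefore survives in an infinite network, but the gap is almost as large as the capacity itself. The converse holds for arbitrary codes and extends to square and hexagonal arrays. It rests on a new entropy inequality for a chain of signals, each of which is aligned with one random multiple of itself.

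## I. Introduction

Since the one-bit result of Etkin, Tse and Wang [1], Gaussian interference networks have mostly been studied in two stages. One first finds the degrees of freedom (DoF), and then tries to reduce the $o(\log P)$ error to a constant.

Interference alignment [2] settled the first stage for many networks. For cellular networks it revealed a multiuser gain: $K$ users per cell support $K/(K+1)$ DoF per cell, against $1/2$ for one user. This goes back to Suh and Tse [3], and Motahari et al. [4] proved it for finite uplinks with almost all constant gains. The second stage was completed, up to an outage set, for the X-channel [5], the symmetric interference channel [6] and, by Fritschek and Wunder [7], the symmetric two-cell interfering multiple access channel (IMAC).

The two-cell IMAC is meant as a model of a cellular system, which has many cells. The standard many-cell model is Wyner's array [8], in which only neighbouring cells interfere. The known alignment schemes need a precision that grows rapidly with the size of the network, and splitting the network into clusters sacrifices part of the gain; see the discussion in [9]. It has not been known whether better codes avoid both problems. More generally, the finite-SNR value of DoF results for constant gains is an open problem [10].

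The available converses do not answer this question. Etkin and Ordentlich [11] use additive combinatorics to prove a loss at rational gains, which form a null set. The bounds of Bresler and Tse [12] and of Li and Özgür [13] concern vector-space schemes with limited diversity. The converse in [14] concerns single-symbol phase alignment.

### A. Contributions

We find the gap between the per-cell capacity of the linear array and its DoF approximation, up to a factor of order $(\log\log\log P)^2$. The same law holds for the IMAC and for the interfering broadcast channel (IBC). Up to that factor, the smallest gap is attained by aligning within clusters of about $\log\log P/\log\log\log P$ cells. To our knowledge, this is the first such characterization for an infinite network.

The achievable scheme is monomial alignment [2], [4], with a minimum-distance estimate that is uniform in the cluster size.

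The main contribution is the converse. As in [13], a good code must be nearly invariant under cross ratios of the gains. In a linear array, however, each cross ratio constrains only nearby signals. We combine $L$ such local constraints at a cost of order $L\log L$, for any block length. The proof uses entropic sumset calculus [15], the fibring and minimization method of Gowers, Green, Manners and Tao [16], and Petridis's argument [17]. Its potential function is inspired by level-set comparison in total variation minimization [18] and by the Crandall–Tartar lemma [19]. All inequalities that we need are proved here.

### B. Organization

Section II gives the model and Section III states the results. Section IV proves the capacity bounds, assuming the chain inequality that is proved in Section V. Section VI compares two cells with many. The appendices prove three lemmas.

## II. System Model

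### A. Notation

Logarithms are binary. We put
$$n=\tfrac12\log P,\qquad \ell=\log n,$$
and take $P$ to be sufficiently large. All constants, including those in $O(\cdot)$, depend only on $K$ and the parameter $A$ below. In Theorem 4 and its proof they depend only on $A_1$. They never depend on the block length or on the number of cells.

### B. The IMAC and the IBC with Many Cells

There are $G$ cells, which are the vertices of a graph. Each has one base station and $K\ge2$ users. Write $b\simeq c$ if cells $b$ and $c$ are equal or adjacent. In that case, $h^b_{ck}$ is the real gain between base station $b$ and user $k$ of cell $c$. The uplink (IMAC) and the downlink (IBC) are
$$y^b=\sum_{c\simeq b}\sum_{k=1}^K h^b_{ck}x_{ck}+z^b,\qquad\qquad y_{ck}=\sum_{b\simeq c}h^b_{ck}x^b+z_{ck}.$$
The noises are i.i.d. standard Gaussian, and each transmitter has power $P$.

Each user has an independent message $w_{ck}$ of rate $R_{ck}$, sent to or from its own base station. Put $R_c=\sum_kR_{ck}$. We write $C_\Sigma$ for the sum capacity under vanishing average error probability.

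The gains are drawn once and are known everywhere. They are independent, have densities at most $A$, and satisfy $1/A\le|h^b_{ck}|\le A$. Uniform gains on $(1,2]$, the range used in [7], are an example. The cross gains may also carry any fixed attenuation.

The *linear array* is a path. A *planar array* is a rectangle in $\mathbb Z^2$ in which adjacent cells differ by $\pm(1,0)$ or $\pm(0,1)$, and in the hexagonal case also by $\pm(1,1)$.

### C. Signals and Their Distance

Fix a block length $N$. A *signal* $X$ is a random vector in $\mathbb R^N$ with $\|X\|^2:=\mathbb E|X|^2/N<\infty$, together with side information $U_X$, which may be trivial. Let $Z$, with any decoration, denote a fresh standard Gaussian vector. Define
$$\mathsf H(X)=\tfrac1N I(X;X+Z\mid U_X).$$

**In a sum of signals, every summand is an independent copy and brings its own side information.** Thus $X+X$ is not $2X$. Put
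$$\iota(Y;X)=\mathsf H(X+Y)-\mathsf H(X),\qquad d(X,Y)=\iota(X;Y)+\iota(Y;X).$$
The quantity $\iota(Y;X)$ counts the bits of $Y$ that do not align with $X$.

A *refinement* of a signal is the same vector with more side information. The *fibre* $Y_X$ is the refinement of $Y$ with side information $(U_Y,U_X,X+Y+Z)$.

**Lemma 1.** The following hold for all signals.

(a) We have $0\le \mathsf H(X)\le\frac12\log(1+\|X\|^2)$, and refinement does not increase $\mathsf H$. For $|s|\ge1$,
$$\mathsf H(X)\le \mathsf H(sX)\le \mathsf H(X)+\log|s|.$$

(b) We have $0\le\iota(Y;X+W)\le\iota(Y;X)$, and
$$\iota(Y+W;X)\le\iota(Y;X)+\iota(W;X),\qquad \iota(W;X)\le\iota(W;Y)+\iota(Y;X).$$
In particular, $d$ obeys the triangle inequality. If $X$ has $r$ copies of $Y$ among its summands, then $\iota(Y;X)\le \mathsf H(X)/r$.

(c) We have $\iota(-X;X)\le2\iota(X;X)+1$.

(d) We have $\mathsf H(W+Y)-\iota(Y;X)\le \mathsf H(W+Y_X)\le \mathsf H(W+Y)$.

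(e) If $\sigma=(\sum_iq_i^2)^{1/2}\ge1$, then
$$\mathsf H\Big(\sum_i q_i(X_i+Y_i)\Big)+\mathsf H\Big(\sum_i q_i(Y_i)_{X_i}\Big)\le \mathsf H\Big(\sum_i q_iX_i\Big)+\mathsf H\Big(\sum_i q_iY_i\Big)+\log(2\sigma).$$

(f) If $|a-a'|\,\|W\|\le1$, then $\iota(aW;W)\le\iota(a'W;W)+2$.

The proof is in Appendix A. By (a), multiplying both arguments of $\iota$ or $d$ by $s\neq0$ changes the value by at most $2\big|\log|s|\big|$. We use this fact and (b) freely.

## III. Main Result

Theorems 1–3 hold for both the uplink and the downlink.

### A. Approximate Capacity for the Linear Array

**Theorem 1.** Consider the linear array, and suppose that the law of the gains of the users of a cell is the same for all cells. Then $C_\Sigma/G$ converges almost surely, as $G\to\infty$, to a nonrandom limit $\bar C(P)$. There are constants $c_1,c_2>0$ such that, for all large $P$,
$$c_1\frac{n}{\ell\log\ell}\;\le\;\frac{K}{K+1}\,n-\bar C(P)\;\le\;c_2\frac{n\log\ell}{\ell}.$$

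This is the formula of the abstract. It also locates the power $P_\varepsilon$ beyond which $\bar C(P)$ is at least a fraction $1-\varepsilon$ of its DoF approximation:
$$\log\log P_\varepsilon=\varepsilon^{-1+o(1)}.$$

### B. Bounds for Finite Networks

Theorem 1 follows from two bounds that are uniform in the size of the network.

**Theorem 2.** For large $P$ and every $G$, outside a set of gains of probability at most $n^{-1/2}$,
$$\frac{C_\Sigma}{G}\ge\frac{K}{K+1}\,n-c_2\,n\Big(\frac{\log\ell}{\ell}\Big)^{\beta}.$$
Here $\beta=1$ for the linear array and $\beta=1/2$ for planar arrays.

**Theorem 3.** Suppose that some path in the graph visits every cell exactly once. For large $P$ and every $G\ge\ell^2$, outside a set of gains of probability at most $n^{-1/2}$,
$$\frac{C_\Sigma}{G}\le\frac{K}{K+1}\,n-c_1\frac{n}{\ell\log\ell}.$$

Theorem 3 covers linear, planar and fully connected networks. It applies as soon as there are about $(\log\log P)^2$ cells.

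### C. The Chain Inequality

**Theorem 4.** Let $L=\lceil2\log n\rceil$. Let $\lambda_1,\dots,\lambda_L$ be independent, with densities at most $A_1$ and with $1/A_1\le|\lambda_i|\le1$. With probability $1-O(L/n)$ the following holds. For every block length, all signals $W_1,\dots,W_L$ with $\|W_i\|\le2^{2n}$, and every $a$ with $1/A_1\le|a|\le A_1$,
$$\iota(aW_L;W_L)=O\Big(\log L\sum_{i=1}^Ld(W_i,\lambda_iW_i)+\sum_{i=1}^{L-1}d(W_i,W_{i+1})+\frac nL\Big).$$

The signals may depend on all of the $\lambda_i$. The theorem says that alignment along a chain of $O(\log\log P)$ random ratios forces alignment under every ratio. This includes the ratio that separates the users of one cell.

## IV. Analysis of the Cellular Network

### A. Achievable Scheme for Theorem 2

Put $D=\lceil\ell\rceil$, $J=2(D+2)$ and $\nu=\lfloor\ell/(14K\log D)\rfloor$. We first treat an isolated cluster of at most $\nu$ cells. Every cell has at most six neighbours, so the cluster has at most $m=7K\nu$ gains. Note that $D^m\le\sqrt n$.

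**Lemma 2.** Let $f$ be a nonzero integer polynomial in these gains, of degree at most $J/2$ in each. Then $\mathbb E|f(h)|^{-1/J}\le(1+4A)^m$.

*Proof.* Factor $f$ in its last variable $x$ as $f_0\prod_{i\le e}(x-z_i)$. Here $e\le J/2$, and $f_0$ is a nonzero integer polynomial in the other variables. Condition on those variables. Hölder's inequality gives
$$\mathbb E\prod_i|x-z_i|^{-1/J}\le\sup_{z\in\mathbb C}\mathbb E|x-z|^{-e/J}\le1+A\int_{-1}^1|y|^{-1/2}dy=1+4A.$$
Now apply induction to $f_0$. The process ends with a nonzero integer. ∎

*1) Alignment.* Give each user $(c,k)$ the set $\mathcal M_{ck}$ of monomials in the following variables, with all exponents in $\{2,\dots,D+1\}$:

- in the uplink, all cross gains of the cluster;
- in the downlink, all gains of the cluster except the direct gains $h^b_{bk}$ of the users with the same index $k$.

These sets have a common size $M\le\sqrt n$. For symbols $s_{ckj\mu}\in\{0,\dots,B-1\}$ and numbers $\theta_j\in[0,1]$, form
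$$\gamma\sum_{j=1}^J\theta_j\sum_{\mu\in\mathcal M_{ck}}s_{ckj\mu}\,\mu(h),\qquad \gamma=\frac{2^n}{KJMBA^{m(D+1)}}.$$
In the uplink, user $(c,k)$ sends this value. In the downlink, base station $c$ sends its sum over $k$. The power constraint holds in both cases.

Each receiver sees $\gamma\sum_j\theta_jf_j(h)$ plus noise, where the $f_j$ are integer polynomials. Its desired symbols are coefficients of monomials that carry no other symbol. In the uplink, these are the monomials that contain a direct gain. At downlink user $(c,k)$, they are the monomials of degree exactly one in $h^c_{ck}$.

Multiplying a set $\mathcal M_{ck}$ by one of its own variables creates $M/D$ new monomials. An uplink receiver therefore sees at most $KM+M(1+6K/D)$ monomials. A downlink receiver sees at most $M+KM(1+7/D)$. Both numbers are at most
$$M'=(K+1+7K/D)M.$$

*2) Minimum distance.* For a given receiver, let $\mathcal F$ be the set of integer polynomials on its monomials with coefficients in $[-7KB,7KB]$. Apply Lemma 2 and Markov's inequality. With probability at least $1-1/n$, every receiver of the cluster satisfies
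$$\sum_{f\in\mathcal F\setminus\{0\}}|f(h)|^{-1/J}\le\Omega:=nK\nu(1+4A)^m(15KB)^{M'}.$$
Fix such gains. Put $\omega(f)=|f(h)|^{-1/J}$ for $f\neq0$, and $\omega(0)=\Omega$.

Let $\theta$ be uniform on $[0,1]^J$. For each nonzero tuple $(f_j)\in\mathcal F^J$,
$$\Pr\Big\{\Big|\sum_j\theta_jf_j(h)\Big|\le\epsilon\Big\}\le\frac{2\epsilon}{\max_j|f_j(h)|}\le2\epsilon\prod_j\omega(f_j).$$
The sum over all tuples is at most $2\epsilon(2\Omega)^J$. Take $\epsilon=1/(4K\nu(2\Omega)^J)$. Then there is a $\theta$ for which, at every receiver, distinct tuples give points at distance at least $\gamma\epsilon$. Moreover,
$$\log(\gamma\epsilon)\ge n-(JM'+1)\log B-O(\ell\sqrt n).$$
Choose $\log B=\lfloor(n-n^{2/3})/(JM'+1)\rfloor$. Then $\gamma\epsilon\ge n$, and the detection error probability is at most $2e^{-n^2/8}$.

*3) Sum rate.* Use uniform symbols and independent random outer codes. By Fano's inequality, every user of the cluster achieves
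$$JM\log B-2\ge\frac{n}{K+1}-O(n/\ell).$$

In the linear array, switch off every $(\nu+1)$-th cell. In a planar array, switch off every $(\lfloor\sqrt\nu\rfloor+1)$-th row and column. This leaves isolated clusters and costs a fraction $O(\nu^{-\beta})$ of the cells. By Markov's inequality, with probability at least $1-n^{-1/2}$, at most a fraction $n^{-1/2}$ of the cells lie in clusters where step 2 fails. Theorem 2 follows. ∎

### B. Upper Bound of Theorem 3

Number the cells along the path. Fix achievable rates and a code that is long enough for all Fano terms to be at most one bit per symbol. Let $X_{ck}$ (uplink) and $X^b$ (downlink) be the random codewords, with trivial side information.

A genie gives the receivers in cell $c$ all messages of cells other than $c-1,c,c+1$. We may therefore assume that the network is a linear array. For adjacent cells $b,c$, define the slack
$$s^b_{ck}=n-R_b-R_{ck}+C_0,$$
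where $C_0$ is a large constant.

*1) Slack controls alignment.* In the uplink, put $I^b=\sum_{c=b\pm1}\sum_kh^b_{ck}X_{ck}$. Fano's inequality and Lemma 1(a) give
$$R_b\le n-\mathsf H(I^b)+O(1),\qquad R_{ck}\le \mathsf H(X_{ck})+O(1).$$
Hence
$$0\le \mathsf H(I^b)-\mathsf H(h^b_{ck}X_{ck})\le s^b_{ck}-1.\tag{1}$$

In the downlink, let $X^c_{[k]}$ be $X^c$ with side information $w_{ck}$. Put
$$I_{ck}=h^c_{ck}X^c_{[k]}+\sum_{b=c\pm1}h^b_{ck}X^b.$$
Fano's inequality gives $R_{ck}\le n-\mathsf H(I_{ck})+O(1)$. If the users of cell $b$ cooperate and see no interference, we get $R_b\le \mathsf H(X^b)+O(1)$. Hence
$$0\le \mathsf H(I_{ck})-\mathsf H(h^b_{ck}X^b)\le s^b_{ck}-1.\tag{2}$$

In both cases every slack is at least one. For an edge $e=\{b,c\}$, put
$$g_e=\sum_k(s^b_{ck}+s^c_{bk})=2K(n+C_0)-(K+1)(R_b+R_c).$$
Summation along the path gives
$$\sum_eg_e\le2(K+1)\Big(\frac{GKn}{K+1}-\sum_cR_c\Big)+O(G+n).\tag{3}$$

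Small slack also forces equal rates. The rates within cell $c$ differ by at most $g_e$, and so do those within cell $b$. Therefore both $KR_{bk}+R_{ck}$ and $KR_{ck}+R_{bk}$ equal $n+O(g_e)$. Since $K\ge2$,
$$R_{ck}=\frac n{K+1}+O(g_e).\tag{4}$$

*2) A chain in every window.* Put $L=\lceil2\log n\rceil$. Take $2L+1$ consecutive cells and label them $1,\dots,2L+1$. For the cell $c=2i$, put
$$\mu_-=\frac{h^{c-1}_{c2}}{h^{c-1}_{c1}},\qquad \mu_0=\frac{h^{c}_{c2}}{h^{c}_{c1}},\qquad \mu_+=\frac{h^{c+1}_{c2}}{h^{c+1}_{c1}},\qquad \Lambda_i=\frac{\mu_+}{\mu_-}.$$
Let $\Gamma_i$ be the sum of $g_e$ over the two edges at $c$. We claim that there are codewords $S_i$, and numbers $\kappa_i,a_i$ with moduli in $[A^{-4},A^4]$, such that
$$\begin{aligned}
d(S_i,\Lambda_iS_i)&=O(\Gamma_i),\\
d(S_i,\kappa_iS_{i+1})&=O(\Gamma_i+\Gamma_{i+1})\qquad(i<L),\\
\iota(a_iS_i;S_i)&\ge\frac n{K+1}-O(\Gamma_i).
\end{aligned}\tag{5}$$

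*Uplink.* Take $S_i=X_{c1}$. By (1), the distance between two distinct summands of $I^b$ is at most the sum of their slacks. At base stations $c\pm1$ this gives $d(S_i,\mu_\pm X_{c2})=O(\Gamma_i)$, and the first line of (5) follows. The second line follows by comparing $X_{c1}$ and $X_{c+2,1}$ at base station $c+1$.

For the third line, let $a_i=\mu_0/\mu_-$. Reveal to base station $c$ all messages except $w_{c1}$ and $w_{c2}$. Then
$$R_{c2}-O(1)\le\iota(\mu_0X_{c2};S_i)\le\iota(\mu_0X_{c2};a_iS_i)+\iota(a_iS_i;S_i).$$
The first term on the right is $O(\Gamma_i)$. Now use (4).

*Downlink.* Take $S_i=X^{c-1}$. By (2),
$$d\big(h^{c-1}_{ck}X^{c-1},\,h^{c+1}_{ck}X^{c+1}\big)\le\Gamma_i\qquad(k=1,2).$$
This gives the first two lines of (5).

For the third line, put $a_i=\mu_-/\mu_0$ and $Y=(h^c_{c1}/h^{c-1}_{c1})X^c_{[2]}$. Revealing $w_{c2}$ and $X^{c+1}$ to user $(c,1)$ gives $R_{c1}\le\iota(Y;S_i)+O(1)$. Inequality (2) at user $(c,2)$ gives $\iota(Y;a_iS_i)=O(\Gamma_i)$. Now use $\iota(Y;S_i)\le\iota(Y;a_iS_i)+\iota(a_iS_i;S_i)$ and (4). This proves the claim.

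*3) The loss in a window.* Let $\lambda_i$ be whichever of $\Lambda_i$ and $1/\Lambda_i$ has modulus at most one. These variables are independent, since they involve disjoint sets of gains. Conditioning on three of the four gains shows that $\Lambda_i$ and $1/\Lambda_i$ each have density at most $A^4$. Thus Theorem 4 applies with $A_1=2A^4$. Call the window *good* if its conclusion holds. This property depends only on the gains.

Put $W_i=\rho_iS_i$, where $\rho_L=1$ and $\rho_{i+1}=\rho_i\kappa_i$. Since $\log|\rho_i|=O(L)$, we have $\|W_i\|\le2^{2n}$, and rescaling changes each distance in (5) by $O(L)$. In a good window, Theorem 4 with $a=a_L$ gives
$$\frac n{K+1}=O\Big(\log L\sum_i\Gamma_i+L^2\log L+\frac nL\Big).$$
The last two terms are $o(n)$. Hence the sum of $g_e$ over the window is at least a positive constant times $n/\log L$.

There are $\lfloor G/(2L+1)\rfloor$ disjoint windows. By Markov's inequality, at least half of them are good with probability $1-O(L/n)\ge1-n^{-1/2}$. In that case (3) yields, for a constant $c'>0$,
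$$\frac{Kn}{K+1}-\frac1G\sum_cR_c\ge\frac{c'n}{L\log L}-O\Big(1+\frac nG\Big).$$
For $G\ge\ell^2$ the last term is negligible. This proves Theorem 3. ∎

### C. Proof of Theorem 1

Cut the linear array into two intervals, and give the receivers of each interval the messages of the other. This shows that $C_\Sigma$ is subadditive. It is $O(Gn)$, and it is measurable in the gains by the usual multi-letter expression.

Kingman's theorem [20] states that a nonnegative, integrable, subadditive process over an ergodic shift, divided by its length, converges almost surely to a constant. This gives $\bar C(P)$. For every large $G$, the bounds of Theorems 2 and 3 hold together with probability at least $1/2$. The constant limit must therefore satisfy them. ∎

## V. Proof of the Chain Inequality

We carry a potential along the chain and add one multiplier at each position. The potential measures how far a signal is from one that is aligned under all products of the multipliers added so far. The essential point is that each new multiplier has an additive cost, which does not depend on how many came before.

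Every fixed power of $L$ is $o(n)$, and we use this without comment.

### A. The Potential

A *list* $Q$ is a finite sequence of numbers in $[-1,1]$ that contains $1$ and has at most $2^{27L}$ entries. Write $QV=\sum_{q\in Q}qV$, with independent copies of $V$. The product of two lists consists of all pairwise products, with multiplicity. For $t\in[0,1]$, define
$$F_t^Q(V,W)=\mathsf H(QV)+\mathsf H(V+W)-(2-t)\mathsf H(V),$$
$$\varphi_t^Q(W)=\inf_VF_t^Q(V,W),\qquad \Phi_Q(W)=\int_0^1\big(\varphi^Q_t(W)-t\,\mathsf H(W)\big)\,dt.$$
The infimum is over all signals, and it is concave in $t$. We drop the superscript when the list is $Q$. The identity
$$F_t(V,W)-t\,\mathsf H(W)=\big[\mathsf H(QV)-\mathsf H(V)\big]+(1-t)\,\iota(W;V)+t\,\iota(V;W)\tag{6}$$
has three nonnegative terms on the right. Together with Lemma 1(b) and the choices $V=0$ and $V=W$, it gives
$$t\,\mathsf H(W)\le\varphi_t(W)\le \mathsf H(W),\qquad|\Phi_Q(W)-\Phi_Q(W')|\le d(W,W'),\qquad\Phi_{(1)}(W)\le\iota(W;W).\tag{7}$$

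If $\|W\|\le2^{2n}$, we may also take $V$ to be white Gaussian with variance $2^{4n}$. Then $\mathsf H(QV)\le\mathsf H(V)+O(L)$ and $\mathsf H(V+W)\le\mathsf H(V)+1$. Hence
$$\varphi_t(W)\le2tn+O(L).\tag{8}$$

Call $V$ *$t$-optimal for $W$* if $F_t(V,W)\le\varphi_t(W)+O(1)$. By Lemma 1(a), $bV$ is then $t$-optimal for $bW$ whenever $1/A_1\le|b|\le1$.

### B. Comparison of Optimal Signals

The next lemma says that if one signal absorbs another, then the same is true of their optimal signals.

**Lemma 3.** Let $Y$ be $t$-optimal for $W'$.

(i) For every signal $X$, we have $\iota(QY;QX)\le2\iota(Y;X)+O(L)$.

(ii) If $s<t$ and $X$ is $s$-optimal for $W$, then $(t-s)\,\iota(Y;X)\le\iota(W';W)+O(L)$.

*Proof.* Put $\iota=\iota(Y;X)$. Lemma 1(d) and (e) give
$$\mathsf H(Y_X)\ge \mathsf H(Y)-\iota,\qquad \mathsf H(Q(X+Y))+\mathsf H(Q(Y_X))\le \mathsf H(QX)+\mathsf H(QY)+O(L).\tag{9}$$

(i) We have $F_t(Y_X,W')\ge F_t(Y,W')-O(1)$ and $\mathsf H(Y_X+W')\le \mathsf H(Y+W')$. Therefore
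$$\mathsf H(Q(Y_X))\ge \mathsf H(QY)-2\iota-O(1).$$
Insert this in the second inequality of (9).

(ii) Apply Lemma 1(d), and then Lemma 1(e) to the pairs $(X,Y)$ and $(W,W')$:
$$\begin{aligned}
\mathsf H(X+Y+W)+\mathsf H(Y_X+W')&\le \mathsf H(X+Y+W+W')+\mathsf H(Y_X+W'_W)+\iota(W';W)\\
&\le \mathsf H(X+W)+\mathsf H(Y+W')+\iota(W';W)+2.
\end{aligned}$$
Combine this with (9) and $\mathsf H(X+Y)=\mathsf H(X)+\iota$. We obtain
$$F_s(X+Y,W)+F_t(Y_X,W')\le F_s(X,W)+F_t(Y,W')-(t-s)\iota+\iota(W';W)+O(L).$$
By optimality, the left side is at least $F_s(X,W)+F_t(Y,W')-O(1)$. ∎

We will use (ii) with $t-s=L^{-2}$, so the absorption must be very accurate. The following lemma provides this accuracy at a logarithmic cost. It is proved in Appendix B.

**Lemma 4.** Let $\|W\|\le2^{2n}$, $1/A_1\le|\lambda|\le1$ and $p=\iota(W;W)+\iota(\lambda W;W)$. There are a refinement $W^-$ of $W$ and a signal $W^+$ with
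$$\iota(W^-;W^+)+\iota(\lambda W^-;W^+)=O(n/L^4),$$
$$d(W,W^-)+d(W^-,W^+)=O(p\log L+n/L^4).$$

### C. Adding One Multiplier

**Lemma 5.** Let $W,\lambda,p$ be as in Lemma 4, and let $Q'=Q\cdot(1,\lambda)$ be a list. Then
$$\Phi_{Q'}(W)\le\Phi_Q(W)+O(p\log L+n/L^2).$$

*Proof.* Put $\tau=L^{-2}$ and $\eta=n/L^2$, and take $W^\pm$ from Lemma 4. Fix $t\in[2\tau,1-\tau]$ and let $s=t-\tau$. Choose $V$ and $V^+$ with
$$F_t(V,W^-)\le\varphi_t(W^-)+1,\qquad F_s(V^+,W^+)\le\varphi_s(W^+)+1.$$
For $b\in\{1,\lambda\}$, Lemma 3(ii) gives $\iota(bV;V^+)=O(\eta)$. Lemma 3(i) then gives $\iota(Q(bV);QV^+)=O(\eta)$. Since $Q'V=QV+Q(\lambda V)$, Lemma 1(b) yields
$$\begin{aligned}
\mathsf H(Q'V)&\le \mathsf H(QV^+)+O(\eta),\\
\mathsf H(V+W^-)&\le \mathsf H(V^++W^+)+O(\eta),\\
\mathsf H(V)&\le \mathsf H(V^+)+O(\eta).
\end{aligned}$$
Also $t\,\mathsf H(V)\le F_t(V,W^-)$, so (8) gives $\mathsf H(V)=O(n)$. Using $V$ as a candidate for the list $Q'$, we get
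$$\begin{aligned}
\varphi_t^{Q'}(W^-)&\le\varphi_s(W^+)+(2-s)\big(\mathsf H(V^+)-\mathsf H(V)\big)+\tau\,\mathsf H(V)+O(\eta)\\
&\le\varphi_s(W^+)+2\big(\mathsf H(V^+)-\mathsf H(V)\big)+O(\eta).
\end{aligned}\tag{10}$$

It remains to control the average of $\mathsf H(V^+)-\mathsf H(V)$. Use $V$ as a candidate at the parameter $t+\tau$, and $V^+$ as a candidate at $s-\tau$. This gives
$$\mathsf H(V^+)-\mathsf H(V)\le\frac{\varphi_s(W^+)-\varphi_{s-\tau}(W^+)}\tau-\frac{\varphi_{t+\tau}(W^-)-\varphi_t(W^-)}\tau+\frac2\tau.$$
Substitute this into (10) and integrate over $t\in[2\tau,1-\tau]$. Both difference quotients telescope. By (7), the first has integral at most $\mathsf H(W^+)$. By (7) and (8), the second has integral
$$\frac1\tau\int_{1-\tau}^1\varphi_t(W^-)\,dt-\frac1\tau\int_{2\tau}^{3\tau}\varphi_t(W^-)\,dt\ge \mathsf H(W^-)-O(\eta).$$
The omitted values of $t$ contribute at most $3\tau\,\mathsf H(W^-)=O(\eta)$ to $\int_0^1\varphi_t^{Q'}(W^-)\,dt$. Therefore
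$$\Phi_{Q'}(W^-)\le\Phi_Q(W^+)+\tfrac52\big(\mathsf H(W^+)-\mathsf H(W^-)\big)+O(\eta).$$
Finally, $\mathsf H(W^+)-\mathsf H(W^-)\le d(W^-,W^+)$. The claim follows from Lemma 4 and the second inequality of (7). ∎

### D. Proof of Theorem 4

For $S\subseteq\{1,\dots,L\}$ put $\lambda^S=\prod_{i\in S}\lambda_i$. Randomness enters only through the next lemma, which is proved in Appendix C.

**Lemma 6.** With probability $1-O(L/n)$, every $a\in[-A_1,A_1]$ is within $2^{-2n}$ of a sum of at most $2^{12L}$ numbers of the form $\pm\lambda^S$.

Fix multipliers with this property. Put $p_i=d(W_i,\lambda_iW_i)$, and note that $\iota(W_i;W_i)\le p_i$ by the triangle inequality.

*Building the list.* Start at $W_1$ with the list $(1)$. At $W_i$, apply Lemma 5 once with $\lambda=\lambda_i$ and 25 times with $\lambda=1$. Then move to $W_{i+1}$ by (7). At $W_L$, finish with one application with $\lambda=-1$.

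By Lemma 1(b) and (c), each application at $W_i$ has $p\le3p_i+1$. The final list $Q$ has $2^{26L+1}$ entries, namely $2^{25L}$ copies of each $\pm\lambda^S$. With $W=W_L$, we have
$$\Phi_Q(W)=O(T),\qquad T:=\log L\sum_ip_i+\sum_{i<L}d(W_i,W_{i+1})+\frac nL.$$
We must show that $\iota(aW;W)=O(T)$. Since $\iota(aW;W)\le\mathsf H(aW)=O(n)$, we may assume $T\le n$.

The integrand of $\Phi_Q(W)$ is nonnegative, so it is $O(T)$ at some $t\in[1/3,2/3]$. By (6), there is a signal $V$ with
$$\mathsf H(QV)-\mathsf H(V)=O(T),\qquad d(V,W)=O(T).\tag{11}$$
In particular $\mathsf H(QV)=O(n)$.

*Absorbing the multiplier $a$.* Let $a'=q_1+\dots+q_r$ be the approximation to $a$ from Lemma 6. Let $Y_i$ be a sum of $2^{13L}$ copies of $q_iV$. Since $r\le2^{12L}$, the signal $Y=\sum_iY_i$ is a partial sum of $QV$. Lemma 1(b) gives $\iota(q_iV;Y_i)=O(2^{-13L}n)$.

Now take a single further copy $V_0$ of $V$, and use it in all of the observations $Y_i+q_iV_0+Z_i$. Given $V_0$ and all side information, these observations are independent. Their sum is $Y+a'V_0+\sqrt r\,Z$. By data processing, conditionally on the side information,
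$$\tfrac1NI(V_0;Y+a'V_0+\sqrt r\,Z)\le\sum_i\iota(q_iV;Y_i)=O(2^{-L}n)=O(1).$$
The left side equals $\iota(a'V/\sqrt r;Y/\sqrt r)$. Rescaling gives
$$\iota(a'V;QV)\le\iota(a'V;Y)=O(L).$$

By (11), it follows that $\iota(a'V;V)\le \mathsf H(QV+a'V)-\mathsf H(V)=O(T)$. Since $\log|a'|=O(1)$,
$$\iota(a'W;W)\le\iota(a'W;a'V)+\iota(a'V;V)+\iota(V;W)=O(T).$$
Lemma 1(f) replaces $a'$ by $a$ and completes the proof. ∎

## VI. On the Difference between Two Cells and Many Cells

With two cells, the users of a cell need to align at only one foreign base station. The modulation in [7] achieves this exactly, by rescaling the inputs. The difference between the ratios of the direct gains and of the cross gains, called the shift-property there, then separates the users at their own base station.

With two neighbours, the cross ratio $\Lambda_i$ remains after any rescaling. A codeword must be nearly invariant under it, and must also resemble a multiple of a codeword two cells away. Theorem 4 shows that these demands, if met over $O(\log\log P)$ consecutive cells, destroy the separation that the shift-property provides.

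This loss is caused by multiuser operation. For $K=1$, activating every other cell of the linear array achieves $n/2-O(1)$ per cell. The bounds (1) and (2) remain valid for $K=1$, and they show that this is within a constant gap of the per-cell capacity.

The following remark is only an interpretation. The uplink constraints have the geometry of the lamplighter group $\mathbb Z\wr\mathbb Z$: one walks along the array and may multiply by $\Lambda_i$ at position $i$. The clusters of Section IV-A correspond to the usual Følner sets of this group [21]. This suggests that the achievable gap $n\log\ell/\ell$ has the exact order.

## VII. Conclusions

The linear array retains $K/(K+1)$ DoF per cell even when the number of cells tends to infinity before the power does. The gap to this approximation is $\log P/(\log\log P)^{1+o(1)}$, in the uplink and in the downlink. No expression that is affine in $\log P$ can therefore approximate its per-cell capacity within a constant, or even within $(\log P)^{1-\varepsilon}$.

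Two quantitative questions remain open. For the linear array, our bounds differ by a factor of order $(\log\log\log P)^2$. For planar arrays, we have shown only that the exponent of $\log\log P$ lies between $1/2$ and $1$. The results are asymptotic in $P$, and we have not optimized the constants.

## Appendix A: Proof of Lemma 1

All entropies and informations below are conditioned on the side information of the original signals.

(a) We have $N\mathsf H(X)=h(X+Z)-h(Z)$, which gives the first two claims. Also $N\mathsf H(sX)=I(X;X+Z/s)$. This is at least $N\mathsf H(X)$ by data processing. It is at most $N\mathsf H(X)+N\log|s|$ because $h(X+Z/s)\le h(X+Z)$.

(b) We have $N\iota(Y;X)=I(Y;X+Y+Z)$, so the first claim is data processing. Next,
$$\iota(W;X)\le\iota(Y+W;X)=\iota(Y;X)+\iota(W;X+Y).$$
The last term is at most $\iota(W;X)$ and at most $\iota(W;Y)$. This gives the two displayed inequalities.

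For the last claim, add $r$ copies of $Y$ one at a time, starting from zero. Each increment of $\mathsf H$ is at least $\iota(Y;X)$, and their total is at most $\mathsf H(X)$.

(c) For independent copies $X_0,X_1,X_2$,
$$h(X_0+X_1+Z_1)+h(X_0+X_2+Z_2)\ge h(X_1-X_2+Z_1-Z_2)+h(X_0+Z_1\mid Z_1-Z_2).$$
The first term on the right is at least $h(X_1-X_2+Z)$. The second equals $h(X_0+Z/\sqrt2)$, which is at least $h(X_0+Z)-N/2$ by (a). Rearranging proves (c).

(d) The upper bound follows from (a). For the lower bound, use the same copy of $Y$ in both observations:
$$N\big(\mathsf H(W+Y)-\mathsf H(W+Y_X)\big)=I(W+Y+Z';X+Y+Z)\le I(Y;X+Y+Z).$$

(e) Put $\bar X=\sum_iq_iX_i$ and $\bar Y=\sum_iq_iY_i$. The side information of the fibres determines $S=\bar X+\bar Y+\sigma Z$. Hence
$$N\mathsf H\Big(\sum_iq_i(Y_i)_{X_i}\Big)\le I(\bar Y;\bar Y+Z'\mid S)=I(\bar Y;\bar Y+Z',S)-I(\bar Y;S).$$
By (a),
$$I(\bar Y;\bar Y+Z',S)\le I(\bar Y;\bar Y+Z',\bar Y+\sigma Z)\le N\big(\mathsf H(\bar Y)+\tfrac12\big),$$
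$$I(\bar Y;S)=N\iota(\bar Y/\sigma;\bar X/\sigma)\ge N\big(\mathsf H(\bar X+\bar Y)-\mathsf H(\bar X)-\log\sigma\big).$$
Together these give (e).

(f) For independent copies $W_0,W_1$, put $S=W_0+a'W_1$ and $E=(a-a')W_1$. Splitting the noise into two halves gives
$$I(S+E;S+E+Z)\le I(S;S+Z_1/\sqrt2)+I(E;E+Z_2/\sqrt2)\le N\big(\mathsf H(S)+\tfrac12+\tfrac12\log3\big).$$
This proves (f). ∎

## Appendix B: Proof of Lemma 4

We follow Petridis's argument [17], with refinements in place of subsets. Put $j=\lceil4\log L\rceil$, $\mathsf B=(1,1,\lambda)$ and
$$f(V)=\mathsf H(\mathsf BV)-(1+1/j)\,\mathsf H(V).$$
On refinements of $W$, this function is at least $-\mathsf H(W)/j$. Choose a refinement $W^-$ within $1$ of its infimum, and put $e_i=\mathsf H(\mathsf B^iW^-)-\mathsf H(W^-)$. Comparison with $W$ itself gives
$$e_1+\frac{\mathsf H(W)-\mathsf H(W^-)}j\le p+1.\tag{12}$$

Let $Y=qW^-$, where $q$ is an entry of $\mathsf B^i$ for some $i\le j$. Then $\log|q|=O(j)$. For any $X$, the fibre $Y_X$ is $q$ times a refinement of $W$. Hence $f(Y_X)\ge f(Y)-O(j)$. Lemma 1(e) and (d) now give
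$$\iota(\mathsf BY;\mathsf BX)\le \mathsf H(\mathsf BY)-\mathsf H(\mathsf B(Y_X))+O(1)\le(1+1/j)\,\iota(Y;X)+O(j).$$

Build $\mathsf B^iW^-$ from $W^-$ by adding its other summands one at a time, and sum these inequalities. The result is
$$e_{i+1}-e_1\le(1+1/j)\,e_i+O(j3^j).$$
With (12), this implies $e_j=O(jp+j^23^j)=O(jp+L^7)$.

Put $W^+=\mathsf B^jW^-$, so that $\mathsf H(W^+)=O(n)$. This sum contains at least $2^{j-1}$ copies of each of $W^-$ and $\lambda W^-$. Lemma 1(b) gives the first assertion. The second follows from (12) and
$$d(W,W^-)\le2\iota(W;W)+\mathsf H(W)-\mathsf H(W^-),\qquad d(W^-,W^+)=2\iota(W^-;W^+)+e_j.\qquad∎$$

## Appendix C: Proof of Lemma 6

Let $\langle x\rangle$ be the distance from $x$ to $\mathbb Z$. Put $\eta_k=4^{-L-k}$ and $\Xi_k=2^{L(3/2)^{k-1}}$, and define
$$\mathcal R_k(\eta)=\{\xi\in\mathbb Z:\ \langle\xi\lambda^S\rangle\le\eta\text{ for all }S\subseteq\{1,\dots,k\}\}.$$
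Let $\mathcal E_k$ be the event that $\mathcal R_k(\eta_k)$ has no element in $[1,\Xi_k]$.

*Step 1: $\mathcal E_L$ is likely.* A union bound shows that $\mathcal E_1$ fails with probability at most $4A_1\eta_12^L=O(1/n)$.

Fix $\lambda_1,\dots,\lambda_k$ for which $\mathcal E_k$ holds, and put $\mathcal R=\mathcal R_k(\eta_k/2)$. This set contains $0$, and its elements are more than $\Xi_k$ apart. It therefore has at most $\Xi_k^{1/2}$ elements in $[1,\Xi_{k+1}]$.

Suppose that $\xi\in\mathcal R_{k+1}(\eta_{k+1})$ is positive. Then $\xi\in\mathcal R$. The integer $\xi'$ nearest to $\xi\lambda_{k+1}$ also lies in $\mathcal R$, because for $S\subseteq\{1,\dots,k\}$,
$$\langle\xi'\lambda^S\rangle\le\langle\xi\lambda_{k+1}\lambda^S\rangle+|\xi'-\xi\lambda_{k+1}|\le\eta_k/2.$$
For a fixed positive $\xi\in\mathcal R$, the set $\mathcal R\cap[-\xi,\xi]$ has at most $3\xi/\Xi_k$ elements. Each equals $\xi'$ with probability at most $A_1/\xi$. Hence $\mathcal E_{k+1}$ fails with conditional probability at most
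$$3A_1\Xi_k^{-1/2}\le3A_1/n.$$
Thus $\mathcal E_L$ holds with probability $1-O(L/n)$.

*Step 2: $\mathcal E_L$ implies the approximation.* Put $M=\lfloor\Xi_L\rfloor$. For large $n$ we have $\log M\ge(3/2)^L\ge8n$.

Take $2^{10L}$ copies of each $\lambda^S$, keep each copy independently with probability $1/2$, and let $\Sigma$ be the sum of those kept. We use the bound $|\cos\pi x|\le e^{-\langle x\rangle^2}$. For integers $1\le|\xi|\le M$, the event $\mathcal E_L$ gives
$$\big|\mathbb Ee^{2\pi i\xi\Sigma}\big|=\prod_S|\cos(\pi\xi\lambda^S)|^{2^{10L}}\le e^{-2^{10L}\eta_L^2}=e^{-4^L}\le\frac1{6M}.$$

The function $\cos^{2M}(\pi x)$ has nonnegative Fourier coefficients, supported on $[-M,M]$. They sum to one, and the constant coefficient is at least $1/(3M)$. So for every $a$,
$$\mathbb E\cos^{2M}\big(\pi(\Sigma-a)\big)\ge\frac1{6M}.$$
Some value of $\Sigma$ therefore satisfies
$$\langle\Sigma-a\rangle\le\sqrt{\frac{\ln(6M)}{2M}}\le M^{-1/4}\le2^{-2n}.$$
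This value has at most $2^{11L}$ terms. The integer nearest to $a-\Sigma$ is a sum of at most $2^{11L}+A_1+1$ terms $\pm\lambda^\emptyset=\pm1$. In total there are at most $2^{12L}$ terms. ∎
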